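\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{goodsit}{Good Situation}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Improved online machine covering with known optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $11/6$ is not the optimal competitive ratio for online machine covering with known optimum, the covering counterpart of bin stretching. Jobs arrive one by one and must be assigned to $m$ identical machines so that the smallest load is as large as possible. The optimal value is announced in advance. The best known bounds, $43/24\approx1.792$ and $11/6\approx1.833$, date from 2005.

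We improve both. We give a deterministic algorithm with ratio $64/35<1.829$ for every $m$, and we prove a lower bound of $20/11>1.818$ for every $m\ge16$. The gap shrinks to less than a quarter of its previous width.

Below $11/6$, a narrow range of loads appears in which the algorithm cannot avoid wasting weight. We show that this waste builds up a surplus in a second weight function. After three machines the surplus is large enough to escape the range for good.
\end{abstract}

\section{Introduction}

In \textsc{Online Machine Covering with Known Optimum}, an algorithm is given a number $m$ of identical machines and a value $\OPT$. Jobs of positive size then arrive one at a time, and each must be assigned to a machine at once and for good. The load of a machine is the total size of its jobs. It is promised that $\OPT$ is the largest minimum load of any schedule of the whole input. The algorithm has \emph{competitive ratio} $R$ if every machine always ends with load at least $\OPT/R$. All algorithms in this paper are deterministic.

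The problem was introduced by Azar and Epstein~\cite{AE}. It is the max-min version of \textsc{Online Bin Stretching}~\cite{AR}, where the known optimum is a makespan. In the language of fair division, it asks how much of their maximin share can be guaranteed online to agents who have the same additive valuation and know that share.

Ebenlendr, Noga, Sgall and Woeginger~\cite{ENSW} gave an algorithm with ratio $11/6$ and a lower bound of $43/24$. To our knowledge neither bound has been improved since.

\paragraph*{Our contribution.}
We prove that neither bound is tight.

\begin{theorem}\label{thm:upper}
For every $m$, there is an algorithm for \textsc{Online Machine Covering with Known Optimum} with competitive ratio $64/35<1.8286$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For $m\ge16$, no algorithm for \textsc{Online Machine Covering with Known Optimum} has competitive ratio below $20/11>1.8181$.
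\end{theorem}

We do not determine the exact ratio. For $m\ge16$ it now lies in an interval of width $4/385$, compared with $1/24$ before. Both proofs can be checked by hand.

The algorithm follows the plan with which B\"ohm, Lieskovsk\'y, Schmitt, Sgall and van Stee~\cite{BLSSS} passed the barrier of $3/2$ for bin stretching, extending the two-phase method of~\cite{BSSV}. They bound the future input by several weight functions at once. They pack cautiously until enough has been accumulated to make a different method safe, and they end the analysis in a list of \emph{good situations}. In their setting the accumulated quantity is volume, and it takes $\Omega(m)$ bins to collect it. Here it is the surplus in a second weight function, and three machines are enough. For this reason Theorem~\ref{thm:upper} needs no assumption on $m$.

We also build on~\cite{ENSW}. The use of weights for this problem comes from that paper, as does the idea of reserving a machine of intermediate load for a big job. Our adversary starts from theirs: it opens with pairs of jobs that just fail to cover a machine, it threatens with very small and very large jobs, and its first rounds use a similar pattern of sizes. Our second weight function is a staircase in the spirit of the dual feasible functions of Fekete and Schepers~\cite{FS}. The new ingredients are the exchange between the two weights, and an adversary that accumulates the algorithm's waste until unit jobs alone keep it growing.

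\paragraph*{History and related work.}
Without advance information the optimal ratio for machine covering is $m$~\cite{W}. Knowing the total size only lowers it to $m-1$ for $m\ge3$~\cite{TW}. With known optimum, Azar and Epstein~\cite{AE} obtained the ratio $2-1/m$, which is optimal for $m\le4$. The bounds for large $m$ have developed as follows.

\begin{center}
\begin{tabular}{lccc}
 & Azar and Epstein~\cite{AE} & Ebenlendr et al.~\cite{ENSW} & This paper\\\hline
Lower bound & $1.75$ & $1.7916\ldots$ & $1.8181\ldots$\\
Upper bound & $2-1/m$ & $1.8333\ldots$ & $1.8285\ldots$
\end{tabular}
\end{center}

Theorem~\ref{thm:upper} improves the best known ratio for every $m\ge6$. For agents with different valuations, online maximin share allocation has been studied with known total values~\cite{ZBW} and, recently, with known shares~\cite{BEF,CZ}.

\section{Structure of the algorithm}

We scale the sizes so that $\OPT=128$, and we identify a job with its size. A machine is \emph{covered} if its load is at least $70$. It is \emph{open} if it is neither empty nor covered. The goal is to cover all machines, which gives the ratio $128/70=64/35$. The loads of machines named $X$ and $Y$ are written $x$ and $y$.

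\subsection{Job types}

A job is \emph{small} if its size is below $24$, \emph{medium} if it is in $[24,46]$, \emph{big} if it is in $(46,70)$, and \emph{huge} otherwise. We use two weight functions $w$ and $v$. For a job that is not huge, $g(p)=p-v(p)$ is its \emph{discount}.

\begin{center}
\begin{tabular}{c|ccccccc}
\textbf{Size} $p$ & $(0,12]$ & $[12,23]$ & $[23,35]$ & $[35,46]$ & $[46,58]$ & $[58,70)$ & $\ge70$\\\hline
\textbf{Weight} $w$ & $p$ & $p$ & $p$ & $p$ & $p$ & $58$ & $116$\\
\textbf{Weight} $v$ & $p$ & $12$ & $p-11$ & $24$ & $p-22$ & $36$ & $72$\\
\textbf{Discount} $g$ & $0$ & $p-12$ & $11$ & $p-24$ & $22$ & $p-36$ &
\end{tabular}
\end{center}

All three functions are nondecreasing, and both weights of a job that is not huge are at most its size. We extend the functions additively to sets of jobs and to machines. Let $c_w=116$ and $c_v=72$.

\begin{lemma}\label{lem:weights}
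For $f\in\{w,v\}$, every set of jobs of total size at least $128$ has $f$-weight at least $c_f$. Hence the whole input has $f$-weight at least $m\,c_f$.
\end{lemma}

\begin{proof}
First consider a set of total size $s$ whose jobs are all at most $58$. Its $w$-weight is $s$. Let $n(p)$ be $0$ for $p\le12$, $1$ for $12<p\le35$, and $2$ for $35<p\le58$. The table gives $v(p)\ge12n(p)$ and $v(p)\ge p-11n(p)$. If $N$ is the sum of $n(p)$ over the set, its $v$-weight is therefore at least $\max\{12N,s-11N\}$. For $s\ge58$ this is at least $36$, by distinguishing $N\ge3$ from $N\le2$. For $s\ge128$ it is at least $72$, by distinguishing $N\ge6$ from $N\le5$.

It remains to treat sets of size at least $128$ with a job larger than $58$. A huge job has weight $c_f$. A job in $(58,70)$ has weight $c_f/2$, and the other jobs then have total size more than $58$. They also weigh at least $c_f/2$, either because one of them exceeds $58$ or by the first paragraph.
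\end{proof}

\begin{definition}
Suppose $\kappa$ machines are covered. For $f\in\{w,v\}$, the \emph{surplus} $S_f$ is $\kappa c_f$ minus the $f$-weight of the covered machines. The state is \emph{safe} if for at least one $f\in\{w,v\}$,
\begin{equation}\label{eq:safe}
f(\text{open machines})+70-x\;\le\;c_f+S_f,
\end{equation}
where $x$ is the largest load of an open machine, or $0$ if there is none.
\end{definition}

A surplus may be negative. It suffices to verify~\eqref{eq:safe} with $x$ equal to the load of any uncovered machine.

\begin{lemma}\label{lem:future}
If $u\ge1$ machines are uncovered and \eqref{eq:safe} holds for $f$ and $x$, then the future jobs have $f$-weight at least $(u-1)c_f+70-x$.
\end{lemma}

\begin{proof}
The past jobs weigh $(m-u)c_f-S_f+f(\text{open machines})$. Subtract this from $m\,c_f$ and apply~\eqref{eq:safe}.
\end{proof}

Thus the input cannot end in a safe state while some machine is uncovered. Our task is to maintain the following property.

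\begin{invariant}\label{inv:safe}
The state is safe after every job.
\end{invariant}

\begin{observation}\label{obs:two}
Suppose all machines other than $X$ and $Y$ are empty or covered, and $y\le46+S_w$. Then the state is safe, because $w(X)+w(Y)+70-x\le70+y\le116+S_w$.
\end{observation}

\subsection{Phases and states}

The algorithm uses two \emph{working machines}, and in one situation three. A working machine is open or empty, and no other machine is open. A working machine that becomes covered is replaced by an empty one unless stated otherwise.

Every huge job is put on an empty machine of its own. This changes neither the surpluses nor the open machines, so we ignore huge jobs until Section~\ref{sec:end}. Until then we also assume that an empty machine is available whenever one is needed.

A job of size at most $46$ can be added to any uncovered machine without raising its $w$-weight above $116$. A big job is harder to place. It should go to an \emph{anchor}, a machine with load between $24$ and $46+S_w$. An anchor is full enough to be covered by any big job, and low enough for Observation~\ref{obs:two}. Once the algorithm has an anchor, it succeeds.

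The natural way to build an anchor is to collect small jobs on one machine. With the constants for the ratio $11/6$, the anchor range has the form $[a,2a]$, and jobs smaller than $a$ cannot jump over it. Our range $[24,46]$ is shorter, and it can be jumped from any load in $(22,24)$. The three phases deal with this difficulty.

\begin{description}
\item[Starting phase.] We collect small jobs on a machine $Y$ until we get an anchor or the load of $Y$ lies in $(22,24)$.
\item[Saving phase.] Jobs that would make $Y$ jump go to a second machine $X$. Covering $X$ may decrease $S_w$, but these jobs have large discounts, so it increases $S_v$.
\item[Spending phase.] After three such machines, $S_v$ is large enough to allow two moves that $w$ alone does not justify. We may let $Y$ jump, or we may open a third machine. Either move leads to a good situation.
\end{description}

\subsection{Proof overview}

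Section~\ref{sec:start} gives the rules of the starting phase. Section~\ref{sec:good} lists five good situations and shows how the starting phase can end. The other two phases are defined in Section~\ref{sec:later} and analyzed in Section~\ref{sec:analysis}, where we also remove the assumption on empty machines. The lower bound is proved in Section~\ref{sec:lower} and does not depend on the earlier sections.

\section{Algorithm in the starting phase}\label{sec:start}

The working machines $X$ and $Y$ are initially empty.

\begin{description}
\item[Small jobs] are put on $Y$.
\item[Medium and big jobs] are put on $X$.
\end{description}

The phase ends when $y>22$. In this phase and in the later ones, the algorithm stops following the rules of the phase as soon as it is in one of the good situations below. From then on it uses the rules given in their proofs.

\section{The starting phase succeeds}\label{sec:good}

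\subsection{Good situations}

A \emph{good situation} is a safe state from which the algorithm can maintain Invariant~\ref{inv:safe} on every continuation of the input. Each proof below refers only to earlier situations.

\begin{goodsit}[Large surplus]\label{gs:large}
The working machines are $M$ and $Z$, the machine $Z$ is empty or holds a single big job, and $S_w\ge12$.
\end{goodsit}

\begin{proof}
Put big jobs on $Z$ and all other jobs on $M$. Two big jobs cover $Z$ with $w$-weight at most $116$. The machine $M$ is covered with $w$-weight less than $70+46=116$. So $S_w$ never decreases. With $x$ the load of $M$, the left side of~\eqref{eq:safe} for $w$ is at most $70+58\le116+S_w$.
\end{proof}

\begin{goodsit}[Anchor]\label{gs:anchor}
The working machines are $M$ and $A$, and the load $a$ of $A$ satisfies $24\le a\le46+S_w$.
\end{goodsit}

\begin{proof}
The state is safe by Observation~\ref{obs:two}. Put a job $r<70-a$ on $M$. Since $r<46$, this cannot decrease $S_w$, and we stay in the same situation. Put a job $r\ge70-a$ on $A$. This covers $A$ with $w$-weight at most $a+58$, so the new surplus is at least $S_w+58-a\ge12$. We are in Good Situation~\ref{gs:large}.
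\end{proof}

\begin{goodsit}[Small surplus]\label{gs:small}
The working machines are $X$ and $Y$. We have $y<24$, either $x=0$ or $x>46$, and $S_w\ge2+\max\{0,w(X)-58\}$.
\end{goodsit}

\begin{proof}
The state is safe by Observation~\ref{obs:two}. Put a small job on $Y$. Its load stays below $48\le46+S_w$, so either $Y$ becomes an anchor or the situation persists.

Put any other job on $X$. If $X$ was empty, a medium job makes it an anchor, and a big job preserves the situation. If $X$ was not empty, it is now covered. The new surplus is at least $S_w+116-w(X)-58\ge2$, where $w(X)$ is taken before the job. Again the situation persists.
\end{proof}

The last two situations rely on $v$ for safety.

\begin{goodsit}[Anchor paid for by $v$]\label{gs:vanchor}
The working machines are $M$ and $A$, with loads $x$ and $a$. We have $24\le a\le47$, $S_w\ge-6$, and
\begin{equation}\label{eq:vanchor}
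v(M)+v(A)+70-x\le72+S_v.
\end{equation}
\end{goodsit}

\begin{proof}
The state is safe by~\eqref{eq:vanchor}. Put a job $r<70-a$ on $M$. If $M$ stays uncovered, \eqref{eq:vanchor} is preserved since $v(r)\le r$. Otherwise $M$ is covered with $w$-weight less than $140-a$. Then $S_w>a-30$, and $A$ is an anchor.

Put a job $r\ge70-a$ on $A$, which covers it. Now $S_w\ge-6+116-47-58=5$. Since $v(r)\le36$, inequality~\eqref{eq:vanchor} gives
\[
v(M)+36+70-x\le72+S_v
\]
for the new value of $S_v$. From here on, put big jobs on a new working machine $Z$ and all other jobs on $M$, until $M$ is covered. A pair of big jobs decreases neither surplus. So the displayed inequality is preserved, and it shows that the state is safe, as $v(Z)\le36$ while $Z$ is uncovered. Covering $M$ does not decrease $S_w$. At that point we are in Good Situation~\ref{gs:small}, with $Z$ in the role of $X$ and with $Y$ empty.
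\end{proof}

\begin{goodsit}[Third machine]\label{gs:third}
The working machines are $X$, $Y$ and $Z$. We have $x>46$ and $22<y<24$, and $Z$ holds a single big job. Moreover, $w(Z)<48$, $S_w\ge-6$, and
\begin{equation}\label{eq:third}
v(X)+v(Y)+v(Z)+70-x\le72+S_v.
\end{equation}
\end{goodsit}

\begin{proof}
The state is safe by~\eqref{eq:third}. The first working machine that becomes covered is not replaced. There are three cases for the next job $r$.
\begin{itemize}
\item If $r<24$, put it on $X$. If $X$ stays uncovered, the situation persists. Otherwise $S_w\ge-6+116-94=16$, and we are in Good Situation~\ref{gs:large} with $M=Y$.
\item If $24\le r<48$, put it on $Z$. This covers $Z$, and $S_w\ge-6+116-96=14$. Since $w(X)<70$, we are in Good Situation~\ref{gs:small}.
\item If $r\ge48$, put it on $Y$. This covers $Y$, and $S_w\ge-6+116-82=28$. We are in Good Situation~\ref{gs:large} with $M=X$.\qedhere
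\end{itemize}
\end{proof}

\subsection{Ways to end the starting phase}

\begin{lemma}\label{lem:start}
Invariant~\ref{inv:safe} holds in the starting phase. If the phase ends without reaching a good situation, then $22<y<24$, the machine $X$ is empty or holds a single big job, and $S_w,S_v\ge0$.
\end{lemma}

\begin{proof}
A medium job on an empty $X$ creates an anchor. So until a good situation is reached, $X$ is empty or holds one big job. Any second job on $X$ covers it, with $w$-weight at most $116$ and $v$-weight at most $72$. Thus both surpluses stay nonnegative. Before each job we have $y\le22$, so after it $y<46$, and Observation~\ref{obs:two} applies. If $y\ge24$, then $Y$ is an anchor.
\end{proof}

\section{The saving and spending phases}\label{sec:later}

\subsection{Preliminaries}

We continue with the machines $X$ and $Y$. The algorithm keeps a number $d$, the \emph{debt}, which is $0$ at the start of the saving phase. We write
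\[
e=24-y,\qquad K=46-d,\qquad \ell=K-y=22-d+e.
\]
Here $e$ is the amount that $Y$ lacks to be an anchor, and $\ell$ is the largest size that can be added to $Y$ without exceeding $K$. The value $e$ never increases. We will maintain the following until a good situation is reached.

\begin{invariant}\label{inv:debt}
We have $0<e<2$, $d<6$ and $S_w\ge-d$. In the spending phase we also have $d\ge3e$ and $S_v\ge13+d$.
\end{invariant}

By Observation~\ref{obs:two}, this implies Invariant~\ref{inv:safe}. It also implies that a working machine with load in $[24,K]$ is an anchor.

\subsection{Assignment rules}

A job $r$ is handled by the first step that applies.

\begin{description}
\item[Step 1: Covering $Y$.] If $r\ge70-y$, put it on $Y$.
\item[Step 2: Raising $Y$.] If $r\le\ell$, put it on $Y$.
\item[Step 3 in the saving phase.] Put $r$ on $X$. If this covers $X$, increase $d$ by $e$. When $X$ has been covered three times in this phase, start the spending phase.
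\item[Step 3 in the spending phase.] The debt no longer changes.
\begin{itemize}
\item[(a)] If $x>K$ and $x+r<70$, put $r$ on $Y$.
\item[(b)] If $x+r>116$, put $r$ on an empty machine $Z$.
\item[(c)] Otherwise put $r$ on $X$.
\end{itemize}
\end{description}

Every job that reaches Step 3 satisfies
\begin{equation}\label{eq:r}
\ell<r<46+e,\qquad\text{and hence}\qquad v(r)\le24+e.
\end{equation}

\section{Analysis of the saving and spending phases}\label{sec:analysis}

We prove Invariant~\ref{inv:debt} by induction over the jobs. It holds initially by Lemma~\ref{lem:start}. Throughout, we assume that it has held so far and that no good situation has been reached. In particular, the load of $X$ has never been in $[24,K]$.

Steps 1 and 2 are easy. Step 1 covers $Y$ with $w$-weight less than $24+58$. Then $S_w\ge28$, and we are in Good Situation~\ref{gs:large} with $M=X$. Step 2 either makes $Y$ an anchor or only decreases $e$.

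\subsection{The contents of $X$}

The value $K$ is constant while one machine serves as $X$, and $\ell$ can only decrease during that time. Hence all jobs on $X$ are larger than the current value of $\ell$, and $\ell>22-d>16$. This includes a big job left over from the starting phase.

\begin{lemma}\label{lem:X}
While uncovered, $X$ holds at most three jobs in the saving phase and at most two jobs in the spending phase. If it holds at most two jobs, then
\[
v(X)\le36+\max\{1+d,\;2+d-e\}.
\]
If it holds three jobs, then
\[
v(X)\le36+\max\{1,\;2+d-e,\;3+2d-2e\}.
\]
\end{lemma}

\begin{proof}
Any two jobs on $X$ have total size more than $24$, and hence more than $K$ if they are the first two. In the saving phase $d<4$, so $K+2\ell>42+36>70$, and four jobs would cover $X$. In the spending phase, $X$ starts empty and receives a job that does not cover it only if $x\le K$. This means $x<24$, so $X$ then holds at most one job.

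A single job has $v$-weight at most $36$. Suppose there are two jobs $s\le t$. The first of them is smaller than $24$ or larger than $K$. In either case $s<24+d<30$, because $70-K=24+d$. Thus $v(s)=\max\{12,s-11\}$. Also $t<70-s<58$, so $v(t)\le\max\{24,48-s\}$. Adding these gives
\[
v(X)\le\max\{36,\;60-s,\;s+13,\;37\}.
\]
The first bound follows from $\ell<s<24+d$.

Now suppose there are three jobs. Then $\ell>18$, so each job $p$ lies in $(18,34)$ and has $v(p)=12+\max\{0,p-23\}$. If exactly $j\ge1$ of the jobs exceed $23$, they do so by at most $70-(3-j)\ell-23j$ in total. For $j=1,2,3$ this equals $3+2d-2e$, $2+d-e$ and $1$, respectively.
\end{proof}

\subsection{The saving phase succeeds}

\begin{lemma}\label{lem:saving}
Invariant~\ref{inv:debt} holds throughout the saving phase and at the start of the spending phase.
\end{lemma}

\begin{proof}
The surpluses and the debt change only when a job $r$ covers $X$. By~\eqref{eq:r}, the covered machine has $w$-weight less than $116+e$, so $S_w\ge-d$ is preserved. The debt grows three times. Each increment is less than $2$ and at least as large as all later values of $e$. This gives $d<6$, and $d\ge3e$ at the end of the phase.

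Consider the quantity $S_v-d$, which is initially nonnegative. Take $X$ and $d$ just before $r$ is assigned. By~\eqref{eq:r} and Lemma~\ref{lem:X}, covering $X$ increases this quantity by at least
\[
72-v(X)-(24+e)-e\;\ge\;\min\{11-d-2e,\;10-d-e,\;9-2d\}.
\]
For the three machines we have $d=0$, $d<2$ and $d<4$, and always $e<2$. The increases are therefore at least $7$, $5$ and $1$, and their sum is $13$.
\end{proof}

\subsection{The spending phase succeeds}

\begin{lemma}\label{lem:c}
Rule (c) preserves Invariant~\ref{inv:debt}.
\end{lemma}

\begin{proof}
Suppose $r$ covers $X$. The $w$-weight of the covered machine is at most $x+r\le116$. Its $v$-weight is at most $44+26<72$, by Lemma~\ref{lem:X} and~\eqref{eq:r}. So neither surplus decreases.
\end{proof}

\begin{lemma}\label{lem:a}
Rule (a) leads to Good Situation~\ref{gs:vanchor}.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ refer to the state before $r$ is assigned. The new loads $x$ and $y+r$ both lie in $(K,70)$, and their sum is less than $70+24$. Let $A$ be the lighter machine and $M$ the other one. The load $a$ of $A$ then lies in $(40,47)$. Since $S_v\ge13+d$, it remains to show that the left side of~\eqref{eq:vanchor} is at most $85+d$. That side is at most
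\[
70+a-g(r)-g(X).
\]

We have $a-g(r)\le36$. Indeed, if $r\ge23$, then $g(r)\ge11$ and $a<47$. If $r<23$, then $g(r)=r-12$ and $a\le y+r<24+r$.

We also have $g(X)\ge21-d$. If $X$ holds one job, then $g(X)\ge g(K)=22-d$. If it holds two jobs of size at most $23$, then $g(X)=x-24>22-d$. If it holds two jobs and one exceeds $23$, then $g(X)\ge11+g(22-d)=21-d$.

Together these give the bound $70+36-(21-d)=85+d$.
\end{proof}

\begin{lemma}\label{lem:b}
Rule (b) leads to Good Situation~\ref{gs:third}.
\end{lemma}

\begin{proof}
From $x+r>116$ and~\eqref{eq:r} we get $46<r<48$ and $x>70-e$. Only~\eqref{eq:third} remains to be shown. Its left side is at most
\[
70-g(X)+(24-e)+(24+e)=118-g(X),
\]
so it suffices to prove $g(X)\ge33-d$.

Since $e\le d/3$ throughout the spending phase, every job on $X$ is smaller than $46+d/3<48$. Hence $X$ holds exactly two jobs $s\le t$. We have $t>K$: either the first job exceeds $K$, or it is smaller than $24$ and the second one exceeds $46-e\ge K$.

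If $s\ge23$, then $g(X)\ge11+g(K)=33-d$. If $s<23$, then $g(s)=s-12$ and $g(t)=\min\{22,t-24\}$, so $g(X)=\min\{s+10,\;x-36\}$. Here $x>70-d/3$ and $s=x-t>24-2d/3$. Both terms therefore exceed $33-d$.
\end{proof}

This completes the induction. Invariant~\ref{inv:safe} holds in all three phases and in all good situations.

\subsection{All machines are covered}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Follow the rules above for as long as an empty machine exists whenever a job is to be put on one. If this lasts until the input ends, the final state is safe, and all machines are covered by Lemma~\ref{lem:future}.

Otherwise, consider the first job $r$ that needs an empty machine when there is none. The state before $r$ is safe, and all uncovered machines are open. Let $u\le3$ be their number. If $u=0$, we are done. Note that jobs of total $f$-weight at least $70-x$ suffice to cover a machine of load $x$: either one of them is huge, or their size is at least their weight.

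\emph{Case $u=1$.} Put $r$ and all later jobs on the open machine. They cover it by Lemma~\ref{lem:future}.

\emph{Case $u=2$ and $r$ is huge.} Put $r$ on the lighter open machine. It has weight $c_f$, so by Lemma~\ref{lem:future} the later jobs suffice to cover the heavier one.

\emph{Case $u=2$ and $r$ is not huge.} A job that is not huge opens a third machine only under rule (b). Put $r$ on $X$ instead. This covers $X$ with $w$-weight less than $118$, so $S_w\ge-8$. Put all later jobs on $Y$. By Lemma~\ref{lem:weights}, its final $w$-weight is at least $108$, so it is covered.

\emph{Case $u=3$.} We are in Good Situation~\ref{gs:third}, and $r$ is huge. Put $r$ on $Y$. By~\eqref{eq:third} and Lemma~\ref{lem:future}, the later jobs have $v$-weight at least $72+70-x$. Put small jobs on $X$ and other jobs on $Z$ until one of the two is covered, and then put everything on the remaining machine. The bound $72+70-x$ stays valid while $X$ receives small jobs and remains uncovered. If $Z$ is covered first, this takes one job of weight at most $72$, which leaves weight at least $70-x$ for $X$. If $X$ is covered first, the covering job weighs less than $24$. This leaves weight more than $48$ for $Z$, whose load already exceeds $46$.
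\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $\OPT=20$ and $m\ge16$. A machine is \emph{closed} if its load exceeds $11$, and \emph{open} if it is neither empty nor closed. The adversary \emph{wins} if it can complete the input so that the optimum is exactly $20$ and some machine is not closed. This forces the ratio $20/11$.

We may assume that the algorithm never uses a closed machine while another machine is not closed. Redirecting such jobs, while simulating the original algorithm, still closes every machine that the original closes.

\subsection{Preliminaries}

The adversary begins with $16$ jobs of size $11$. All jobs after these are called \emph{later} jobs. Among the later jobs, a set of size at least $9$ is a \emph{block}, and a set of size at least $20$ is a \emph{double block}.

\begin{lemma}\label{lem:win}
Let $-1\le k\le7$. Suppose at most $8+k$ machines are closed and the later jobs have total size at most $144$. If they contain $\alpha$ blocks and $\beta$ double blocks, all disjoint, with $\alpha+2\beta=2k+2$, then the adversary wins.
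\end{lemma}

\begin{proof}
Add one job of size $11$ to each block and pair up the remaining jobs of size $11$. Together with the double blocks, this gives $\alpha+\beta+(16-\alpha)/2=9+k$ disjoint sets of size at least $20$.

Now append $m-9-k$ jobs of a common size $\sigma$. Each closes at most one machine, so at most $m-1$ machines end up closed. For $\sigma=20$ the optimum is at least $20$. For $\sigma=0$ it is at most $(176+144)/m\le20$. The optimum is continuous in $\sigma$, so it equals $20$ for some $\sigma\in[0,20]$. Jobs of size $0$ are omitted.
\end{proof}

By the case $k=-1$, the algorithm must put the first $16$ jobs on eight machines in pairs. From now on, $k$ is the number of further closed machines.

The \emph{main machine} is an open machine of largest load $x$. The adversary can release $11-x$ jobs of size $1$ without any machine becoming closed. The \emph{deficit} of a family of disjoint sets is the total amount by which they fall short of size $9$. We obtain the following rule from Lemma~\ref{lem:win}.

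\begin{observation}\label{obs:deficit}
Suppose $k\le 2$ and the later jobs have integer sizes and total size at most $100$. If they contain $2k+2$ disjoint sets with deficit at most $11-x$, then the adversary wins. A double block may be counted as two sets.
\end{observation}

\subsection{The first three rounds}

A job is \emph{forced} if the adversary wins unless the job is put on the main machine. The adversary first releases a job of size $3$.

\paragraph*{Rounds 1 and 2.} Round $i$ starts with one open machine, of load $3$. The adversary releases a job $7$.
\begin{itemize}
\item If it goes on the open machine, a forced job $9$ closes that machine. The adversary then releases a new job $3$. Set $(u_i,z_i)=(3,9)$.
\item Otherwise, forced jobs $4$ and $8$ close the machine that holds the $7$. Set $(u_i,z_i)=(4,8)$.
\end{itemize}
In both cases the round consists of the jobs $7,u_i,z_i$, where $u_i+z_i=12$. It closes a machine with load $19$ and leaves one open machine, of load $3$.

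\paragraph*{Round 3.} The adversary releases a job $6$.
\begin{itemize}
\item If it goes on an empty machine, forced jobs $2$, $3$ and $8$ follow.
\item Otherwise the main machine has load $9$, and the adversary releases a job $1$. If this goes on the main machine, a forced job $9$ follows. If not, the adversary releases a job $2$. If this goes on the main machine, a forced job $9$ follows. If not, forced jobs $2$ and $8$ follow.
\end{itemize}
The round closes one machine, with load $19$ or $20$.

\begin{lemma}\label{lem:forced}
All jobs called forced in Rounds 1--3 are forced.
\end{lemma}

\begin{proof}
The table lists each such job. It gives the load $x$ of the main machine and the total load $L$ of the other open machines when the job arrives. In every row, $L$ plus the job is at most $x$. So if the job is not put on the main machine, no machine is closed and the largest open load remains $x$. The sets in the row then satisfy Observation~\ref{obs:deficit}, where $k$ is the round number minus one.

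A star marks a double block. The symbol $\mathcal F$ stands for the four sets $\{3,6\}$, $\{z_1\}$, $\{z_2\}$ and $\{u_1,u_2\}$. Each has size at most $9$, and their deficit is $27-24=3$.

\begin{center}
\begin{tabular}{cccclc}
Round & $x$ & $L$ & Job & Sets & Deficit\\\hline
1 & 10 & 0 & 9 & $\{3,7\},\{9\}$ & 0\\
  & 7 & 3 & 4 & $\{7\},\{3,4\}$ & 4\\
  & 11 & 3 & 8 & $\{3,7\},\{4,8\}$ & 0\\\hline
2 & 10 & 0 & 9 & $\{3,7\},\{9\},\{7,u_1\},\{z_1\}$ & $\le1$\\
  & 7 & 3 & 4 & $\{3,7\},\{7\},\{z_1\},\{u_1,4\}$ & 4\\
  & 11 & 3 & 8 & $\{3,7\},\{7,u_1\},\{z_1,4,8\}^*$ & 0\\\hline
3 & 6 & 3 & 2 & $\mathcal F,\{7,2\},\{7\}$ & 5\\
  & 8 & 3 & 3 & $\mathcal F,\{7,2\},\{7,3\}$ & 3\\
  & 11 & 3 & 8 & $\{3,6\},\{7,2\},\{7,3\},\{u_1,z_1\},\{u_2,z_2,8\}^*$ & 0\\
  & 10 & 0 & 9 & $\{3,6\},\{9\},\{7,u_1\},\{7,u_2\},\{z_1,1\},\{z_2\}$ & $\le1$\\
  & 11 & 1 & 9 & $\{3,6\},\{9\},\{7,2\},\{7,u_1\},\{z_1,1\},\{u_2,z_2\}$ & 0\\
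  & 9 & 3 & 2 & $\{3,6\},\{z_1\},\{z_2\},\{u_1,u_2,1\},\{7,2\},\{7,2\}$ & 2\\
  & 11 & 3 & 8 & $\{3,6\},\{7,2\},\{7,2\},\{u_1,z_1\},\{u_2,z_2\},\{8,1\}$ & 0
\end{tabular}
\end{center}
In each row the deficit is at most $11-x$.
\end{proof}

\subsection{Some machine is not closed}

The remaining rounds all have the same form and maintain the following property.

\begin{invariant}\label{inv:adv}
We have $k\ge3$, and each of the $k$ further closed machines has load at least $19$. The later jobs of size more than $1$ can be partitioned into $2k+2$ sets of size at most $9$. One of these sets, possibly empty, has size at most $3$.
\end{invariant}

This holds after Round 3. Four sets are given by $\mathcal F$. Two sets consist of a job $7$ and at most one job $2$ each. The seventh set is the last job of Round 3. The eighth is the job $3$ of Round 3 if there was one, and is empty otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
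Let $t$ be the total size of the later jobs. In each further round, the adversary releases jobs of size $1$ until $t\ge18(k+1)$ or the main machine has load $11$. No machine is closed during this process.

If $t\ge18(k+1)$, the jobs of size $1$ suffice to fill all $2k+2$ sets of Invariant~\ref{inv:adv} to size $9$. The adversary wins by Lemma~\ref{lem:win}.

Otherwise, let $L$ be the total load of the open machines other than the main one. Then
\[
19k+11+L\le t\le18k+17,
\]
so $k\le6$ and $L\le6-k\le3$. The adversary releases a job $8$.

Suppose this job is not put on the main machine. Then no machine is closed. Add the job to the set of size at most $3$, which then exceeds size $9$ by at most $2$. Now $t\ge19k+19\ge18(k+1)+2$, so the jobs of size $1$ again suffice to complete all sets to blocks, and the adversary wins.

So the job closes the main machine with load $19$. Invariant~\ref{inv:adv} then holds for $k+1$, with the two new sets $\{8\}$ and $\emptyset$.

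The second case requires $k\le6$, so the adversary wins at the latest when $k=7$. We have $t\le18\cdot6+17+8=133$ until that last round, and it stops at $t=144$. Hence the conditions of Lemma~\ref{lem:win} are met each time it is used.
\end{proof}

\section{The remaining gap}

For $m\ge16$, the optimal competitive ratio lies in $[20/11,\,64/35]$, and its exact value remains open. The constants in both proofs leave no slack. The saving phase guarantees a gain of $7+5+1=13$, which is exactly what Lemma~\ref{lem:a} uses. Several rows in the proof of Lemma~\ref{lem:forced} use all $11-x$ available jobs of size $1$.

For small $m$ less is known. Since $64/35<2-1/6$, the ratio $2-1/m$ of Azar and Epstein is not optimal for any $m\ge6$. Our results do not decide whether it is optimal for $m=5$.

\end{document}
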